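\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\mathcal{S}_\Lambda}
\numberwithin{equation}{section}

\title[A short proof of multiplicity]{A short proof of the multiplicity of solutions to elliptic problems with a mildly singular gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear elliptic equations, Singular gradient terms, A priori estimates, Multiplicity of solutions.}

\begin{document}

\begin{abstract}
We consider positive solutions, vanishing on the boundary of a bounded $\mathcal C^2$ domain of $\re^N$, to the equation
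\[-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x),\]
with $1<q<2$ and $0\leq\alpha<q-1$. L\'opez-Mart\'inez showed, under two conditions linking $q$, $\alpha$ and $N$, that solvability at $\lambda=0$ implies the existence of two solutions for small $\lambda>0$, and that zero is the only bifurcation point from infinity. We give a short proof which needs neither condition. The a priori estimate follows from one test function and the mean value inequality, and both solutions are found with Schauder's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}\label{problem}
\begin{cases}
\displaystyle-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x)\quad &\text{ in }\Omega,
\\
u>0 &\text{ in }\Omega,
\\
u=0 &\text{ on }\partial\Omega,
\end{cases}
\tag{$P_\lambda$}
\end{equation}
where $\lambda\in\re$ is a parameter. Solutions belong to $H_0^1(\Omega)\cap L^\infty(\Omega)$ (see Definition \ref{solution}). We want to know how many there are when $\lambda>0$ is small, and for which $\lambda$ they can become unbounded.

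\smallskip

These questions were first studied for $q=2$ and $\alpha=0$. Two solutions were found in \cite{JS} for constant $\mu$. Variable coefficients were treated in \cite{ACJT1,Souplet,CFJ,NS} by combining a priori estimates with degree theory. For $1<q\leq 2$ and $\alpha=q-1$, on the other hand, uniqueness persists for $\lambda>0$ under natural assumptions \cite{CLLM}.

\smallskip

Multiplicity for $q<2$ was obtained by L\'opez-Mart\'inez \cite{LM} under the hypotheses
\begin{equation}\tag{H1}\label{H1}
\left\{
\begin{array}{l}
\Omega\subset\re^N,\ N\geq 3,\text{ is a bounded domain of class }\mathcal{C}^2,
\\
\mu\in L^\infty(\Omega)\text{ and }\mu\geq\mu_0\text{ for a constant }\mu_0>0,
\\
0\lneqq f\in L^{p}(\Omega)\text{ with }p>\frac{N}{2},
\\
1<q<2\text{ and }0\leq\alpha<q-1.
\end{array}
\right.
\end{equation}
Theorem 1.1 of that paper (we refer to the arXiv version) requires in addition that
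\begin{equation}\label{restrictions}
\frac{q-1-\alpha}{q-2\alpha}\leq \frac{q-\alpha}{N-q+1}\ \text{ if }q>\frac{N}{N-1},
\qquad
\alpha\leq \frac{q(N+4)-2(N+1)}{N+2}\ \text{ if }q\geq 1+\frac2N,
\end{equation}
and the case of arbitrary $q$ and $N$ is left open there. We prove the same theorem without \eqref{restrictions}.

\begin{theorem}\label{main}
Let \eqref{H1} hold and let $u_0$ be a solution to $(P_0)$. Then there is $\bar\lambda\in(0,\lambda_1)$ such that \eqref{problem} has at least two solutions for each $\lambda\in(0,\bar\lambda]$. Furthermore, $\lambda=0$ is a bifurcation point from infinity for \eqref{problem}, and there is no other.
\end{theorem}

The main ingredient is the following estimate, which does not require $(P_0)$ to be solvable.

\begin{theorem}\label{estimate}
Let \eqref{H1} hold. There is $C>0$ such that every solution $u$ to \eqref{problem} with $\lambda>0$ satisfies
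\[\lambda\,\|u\|_\infty^{\frac{q-1-\alpha}{q-1}}\leq C.\]
\end{theorem}

In \cite{LM}, an $L^\infty$ bound is reached in two stages. The weighted inequalities of \cite{Souplet} give a bound in a Lebesgue space. This is then improved by a bootstrap, for which the estimates of \cite{GMP} are extended to singular equations in three separate ranges of $q$. Conditions \eqref{restrictions} arise when the two stages are matched. We use neither stage. Instead, we put $v=u/\|u\|_\infty$ and estimate the average of $v$ on a small ball near a maximum point in two ways. The gradient term forces this average to be small if $\|u\|_\infty$ is large. The mean value inequality, applied to a high power of $v$, forces it to be close to one. The argument is the same for all $q$, $\alpha$ and $N$, and it does not matter whether the maximum point is near the boundary.

\smallskip

The existence part is shorter too. We apply Schauder's theorem to a truncated problem in which $\lambda$ is one of the unknowns. This replaces the Leray--Schauder degree, the existence theorems for singular equations and the global H\"older estimates used in \cite{LM}.

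\smallskip

Several ideas come from earlier work. The test function in Lemma \ref{upper} is classical \cite{AP} and also appears in \cite{LM}. Dall'Aglio and Porretta \cite{DP} used the resulting Morrey estimate to prove H\"older continuity for $q>2$; for $q<2$ we use it to pass from small balls to large ones. Combining a supersolution estimate with a subsolution estimate is the strategy of \cite{CFJ,NS} for $q=2$, and our power of $v$ takes the place of the exponential change of unknown used in that case. Lemma \ref{comparison} follows the level set argument of \cite[Theorem 8.1]{GT} and \cite{ACJT2,LM}. The use of a fixed point theorem with one extra variable in place of the degree is taken from \cite{SS} and \cite[Remark 2.1]{Amster}. Finally, the closest later work known to us is \cite{CLMA}, whose results we quote from memory. For $\alpha=0$, it obtains the estimate $\lambda\|u\|_\infty\leq C$ and multiplicity in convex domains, under different hypotheses on $\mu$ and $f$. The form of Theorem \ref{estimate} for $\alpha=0$ should therefore be credited to that paper.

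\smallskip

Section \ref{sec:comparison} contains a compactness lemma and a comparison principle. Theorems \ref{estimate} and \ref{main} are proved in Section \ref{sec:multiplicity}, and the fixed point argument is given in Section \ref{sec:appendix}.

\subsection*{Notation and standard facts}

Hypothesis \eqref{H1} is assumed throughout, and we may take $p<\infty$.
\begin{itemize}
\item We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $\fint$ for an average, $q'=\frac q{q-1}$ and $f_1=\min\{f,1\}$. The first Dirichlet eigenvalue of $-\Delta$ is $\lambda_1$, with eigenfunction $\varphi_1>0$. The space $C_0(\overline\Omega)$ consists of the continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$.
\item A number $\lambda$ is a \emph{bifurcation point from infinity} if there are $\lambda^{(n)}\to\lambda$ and solutions $u_n$ to $(P_{\lambda^{(n)}})$ with $\|u_n\|_\infty\to\infty$.
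\item For $k\geq0$ and $1<s<\infty$, the operator $-\Delta+k$ is an isomorphism from $W^{2,s}(\Omega)\cap W_0^{1,s}(\Omega)$ onto $L^s(\Omega)$ \cite[Theorem 9.15]{GT}. Since $p>\frac N2$, the space $W^{2,p}$ embeds compactly in $H^1$ and in the continuous functions, both on $\Omega$ and on balls.
\item Let $B\subset\subset B'$ be balls and $1<s<\infty$. If $u\in L^\infty(B')$ and $\Delta u\in L^s(B')$, then $u\in W^{2,s}(B)$ and
\begin{equation}\label{CZ}
\|u\|_{W^{2,s}(B)}+\|\nabla u\|_{L^{2s}(B)}\leq C\big(\|\Delta u\|_{L^s(B')}+\|u\|_{L^\infty(B')}\big).
\end{equation}
This combines the Calder\'on--Zygmund estimate \cite[Theorem 9.9]{GT} with the Gagliardo--Nirenberg inequality $\|\nabla u\|^2_{L^{2s}(B)}\leq C\|u\|_{L^\infty(B)}\|u\|_{W^{2,s}(B)}$ \cite{Nirenberg}.
\item By the uniform interior sphere condition, we can fix $r_0>0$ such that every point of $\Omega$ lies in some ball of radius $2r_0$ contained in $\Omega$.
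\end{itemize}

\section{Compactness and comparison}\label{sec:comparison}

We use the same notion of solution as \cite{LM}.

\begin{definition}\label{solution}
A solution to \eqref{problem} is a function $u\in H_0^1(\Omega)\cap L^\infty(\Omega)$, positive a.e., such that $\mu|\nabla u|^q/u^\alpha\in L^1_\loc(\Omega)$ and the equation holds against all test functions in $C_c^1(\Omega)$.
\end{definition}

\begin{remark}\label{eigen}
No $u\in H_0^1(\Omega)$ satisfies $-\Delta u\geq\lambda_1u+f_1$ in the sense of distributions. Indeed, by density we could test with $\varphi_1$, and we would get $\int_\Omega f_1\varphi_1\leq0$. In particular, \eqref{problem} has no solution for $\lambda\geq\lambda_1$.
\end{remark}

The following class contains both the solutions and the approximate solutions of Section \ref{sec:appendix}. For $\Lambda\geq1$, let $\SL$ be the set of all $u\in H_0^1(\Omega)$ such that $\Delta u\in L^1_\loc(\Omega)$ and, a.e. in $\Omega$,
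\begin{equation}\label{class}
0<u\leq\Lambda,\qquad f_1-\Lambda u\leq-\Delta u\leq\Lambda\Big(1+f+\frac{|\nabla u|^q}{u^\alpha}\Big).
\end{equation}
A solution to \eqref{problem} belongs to $\SL$ for some $\Lambda$ depending only on $\|\mu\|_\infty$ and on upper bounds for $|\lambda|$ and $\|u\|_\infty$. By mollification, $\int_\Omega\nabla u\nabla\phi=\int_\Omega(-\Delta u)\phi$ for all $u\in\SL$ and all compactly supported $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$.

\begin{lemma}\label{compactness}
Every $u\in\SL$ belongs to $C_0(\overline\Omega)\cap W^{2,p}_\loc(\Omega)\cap W^{1,2p}_\loc(\Omega)$ and is positive everywhere in $\Omega$. Every sequence in $\SL$ has a subsequence which converges uniformly in $\overline\Omega$, and strongly in $H^1_\loc(\Omega)$, to a function in $H_0^1(\Omega)$ that is positive in $\Omega$.
\end{lemma}

\begin{proof}
The constants below do not depend on $u\in\SL$. Since $\alpha<1$ and $q<2$, \eqref{class} and Young's inequality give
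\[-\Delta(u^2)=2u(-\Delta u)-2|\nabla u|^2\leq C(1+f+|\nabla u|^q)-2|\nabla u|^2\leq C_1(1+f).\]
Let $w_1,w_2\in H_0^1(\Omega)\cap C_0(\overline\Omega)$ solve $-\Delta w_1+\Lambda w_1=f_1$ and $-\Delta w_2=C_1(1+f)$. The strong and weak maximum principles yield
\begin{equation}\label{barriers}
0<w_1\leq u\leq\sqrt{w_2}\quad\text{in }\Omega.
\end{equation}
In particular, $(u-\varepsilon)^+$ has compact support for $\varepsilon>0$. Testing with it and letting $\varepsilon\to0$, we obtain $\int_\Omega|\nabla u|^2\leq C\int_\Omega(1+f+|\nabla u|^q)$. Hence $\SL$ is bounded in $H_0^1(\Omega)$.

By \eqref{barriers}, we have $|\Delta u|\leq C_\omega(1+f+|\nabla u|^q)$ in each $\omega\subset\subset\Omega$. Thus, by \eqref{CZ}, a bound for $\nabla u$ in $L^\tau_\loc$ with $\tau\geq2$ implies bounds for $u$ in $W^{2,s}_\loc$ and for $\nabla u$ in $L^{2s}_\loc$, where $s=\min\{\tau/q,p\}>1$. We start from $\tau=2$. As $2/q>1$, finitely many repetitions lead to $s=p$.

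Therefore $\SL$ is bounded in $W^{2,p}_\loc(\Omega)$, and so it is relatively compact for locally uniform convergence and in $H^1_\loc(\Omega)$. By \eqref{barriers}, the convergence is uniform in $\overline\Omega$ and the limits are positive.
\end{proof}

\begin{remark}\label{limit}
If $u_n\to u$ as in Lemma \ref{compactness} and $0\leq\varepsilon_n\to0$, then
\[\frac{|\nabla u_n|^q}{(u_n+\varepsilon_n)^\alpha}\to\frac{|\nabla u|^q}{u^\alpha}\quad\text{in }L^1_\loc(\Omega).\]
Taking $\varepsilon_n=0$, we see that every bounded sequence of pairs $(\lambda,u)\in\re\times C(\overline\Omega)$ solving \eqref{problem} has a subsequence converging to another such pair.
\end{remark}

\begin{lemma}\label{comparison}
Let $u_0$ be a solution to $(P_0)$, and let $u\in\SL$ satisfy $-\Delta u\leq\mu|\nabla u|^q/u^\alpha+f$. Then $u\leq u_0$. In particular, $u_0$ is the only solution to $(P_0)$, and every solution to \eqref{problem} with $\lambda\leq0$ lies below $u_0$.
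\end{lemma}

\begin{proof}
Suppose that $w=u-u_0\in C_0(\overline\Omega)$ has maximum $\ell>0$. On the compact set $D=\{w\geq\ell/2\}\subset\Omega$ we have $u>u_0$. By the convexity of $|\cdot|^q$,
\[-\Delta w\leq\frac{\mu}{u^\alpha}\big(|\nabla u|^q-|\nabla u_0|^q\big)\leq h|\nabla w|\quad\text{a.e. in }D,\qquad\text{where }h=\frac{q\mu|\nabla u|^{q-1}}{u^\alpha}.\]
Lemma \ref{compactness} gives $h\in L^N(D)$, because $2p>N$. For $\ell/2<k<\ell$, we test with $w_k=(w-k)^+\not\equiv0$. Since $\nabla w=0$ a.e. on $\{w=\ell\}$, the H\"older and Sobolev inequalities give
\[\|\nabla w_k\|_2^2\leq\int_{\{k<w<\ell\}}h|\nabla w_k|w_k\leq C\|h\|_{L^N(\{k<w<\ell\})}\|\nabla w_k\|_2^2.\]
This is false for $k$ close to $\ell$, because the sets $\{k<w<\ell\}$ decrease to the empty set.
\end{proof}

\section{Multiplicity for $0\leq\alpha<q-1$}\label{sec:multiplicity}

\subsection{A priori $L^\infty$ estimate}

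Let $u$ be a solution to \eqref{problem} with $0<\lambda<\lambda_1$ and $M=\|u\|_\infty\geq1$. We put
\[v=\frac uM,\qquad L=M^{\frac{q-1-\alpha}{q-1}},\qquad\gamma=\frac{2-q}{q-1}>0.\]
Then $0<v\leq1$ in $\Omega$, $v(x_0)=1$ at some $x_0\in\Omega$, and
\begin{equation}\label{eqv}
-\Delta v=\lambda v+L^{q-1}\mu\frac{|\nabla v|^q}{v^\alpha}+\frac fM\quad\text{a.e. in }\Omega.
\end{equation}

Choose $y_0$ such that $x_0\in B_{2r_0}(y_0)\subset\Omega$. We shrink the ball $B_{r_0}(y_0)$ towards $x_0$ and record the averages of $v$:
\[B^t=x_0+t\big(B_{r_0}(y_0)-x_0\big),\qquad A(t)=\fint_{B^t}v\qquad(0<t\leq1).\]
The ball $B^t$ has radius $r_0t$ and lies in $B_{3r_0t}(x_0)$. By convexity, the concentric ball of radius $2r_0t$ lies in $B_{2r_0}(y_0)\subset\Omega$.

The next two lemmas bound $A(t)$ from above and from below. Their constants depend only on $\Omega$, $q$, $p$, $\mu_0$, $\|\mu\|_\infty$ and $\|f\|_p$.

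\begin{lemma}\label{upper}
For all $t\in(0,1]$,
\[A(t)\leq\frac{C}{\lambda L}+\frac{C}{Lt^\gamma}.\]
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be a $C^1$ function with compact support in the ball concentric with $B^t$ of radius $2r_0t$, such that $\phi=1$ on $B^t$ and $|\nabla\phi|\leq C/t$. We test \eqref{eqv} with $\phi^{q'}$. Using $v^\alpha\leq1$, $f\geq0$ and Young's inequality, we get
\begin{align*}
\int_\Omega\big(\lambda v+\mu_0L^{q-1}|\nabla v|^q\big)\phi^{q'}&\leq q'\int_\Omega|\nabla v|\phi^{q'-1}|\nabla\phi|
\\
&\leq\frac{\mu_0}2L^{q-1}\int_\Omega|\nabla v|^q\phi^{q'}+\frac CL\int_\Omega|\nabla\phi|^{q'}.
\end{align*}
Hence
\[\fint_{B^t}\big(\lambda v+L^{q-1}|\nabla v|^q\big)\leq\frac{C}{Lt^{q'}}.\]
The first term gives $A(1)\leq C/(\lambda L)$. The second one controls $A'$. Indeed, we have $A(t)=\fint_{B^1}v(x_0+t(y-x_0))\,dy$ and $q'/q=1+\gamma$, so
\[|A'(t)|\leq3r_0\fint_{B^t}|\nabla v|\leq3r_0\Big(\fint_{B^t}|\nabla v|^q\Big)^{1/q}\leq\frac{C}{Lt^{1+\gamma}}.\]
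The lemma follows by integrating from $t$ to $1$.
\end{proof}

\begin{lemma}\label{lower}
For all $t\in(0,1]$ and all $m\geq2$,
\[1-A(t)\leq C\Big(\frac{Lt^\gamma}{m}\Big)^{2/\gamma}+Cm\,t^{2-\frac Np}.\]
\end{lemma}

\begin{proof}
By \eqref{eqv},
\[-\Delta(v^m)=mv^{m-1}\Big(\lambda v+\frac fM\Big)+mv^{m-2}\Big(L^{q-1}\mu v^{1-\alpha}|\nabla v|^q-(m-1)|\nabla v|^2\Big).\]
Since $v\leq1$ and $\alpha<1$, Young's inequality bounds the last bracket by $CL^{\frac{2(q-1)}{2-q}}m^{-\frac q{2-q}}$. Therefore
\[-\Delta(v^m)\leq G:=m(\lambda_1+f)+C(L/m)^{2/\gamma}\quad\text{in }\Omega.\]

Let $B=B_{3r_0t}(x_0)$, and let $\zeta\geq0$ be the Newtonian potential of $G\chi_{B\cap\Omega}$, so that $-\Delta\zeta=G$ in $B\cap\Omega$. As $p>\frac N2$, the function $\zeta$ is continuous, and H\"older's inequality gives
\begin{equation}\label{potential}
\zeta(x_0)=c_N\int_{B\cap\Omega}\frac{G(x)}{|x-x_0|^{N-2}}\,dx\leq Cm\,t^{2-\frac Np}+Ct^2(L/m)^{2/\gamma}.
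\end{equation}
Extend $v$ by zero outside $\Omega$. The function $z=(v^m-\zeta)^+$ is continuous and nonnegative in $B$, subharmonic in $B\cap\Omega$, and zero in $B\setminus\Omega$. It thus has the sub-mean value property on small balls centered at any point of $B$, so it is subharmonic in $B$. Since $z\leq v^m\leq v$, we obtain
\[1-\zeta(x_0)\leq z(x_0)\leq\fint_Bz\leq\fint_Bv.\]
Finally, $1-v\geq0$, $B^t\subset B$ and $|B|=3^N|B^t|$. Hence
\[1-A(t)=\fint_{B^t}(1-v)\leq3^N\fint_B(1-v)\leq3^N\zeta(x_0),\]
and \eqref{potential} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
By Remark \ref{eigen} we have $\lambda<\lambda_1$, so we may assume that $M\geq1$. Adding the two lemmas, we find a constant $C_*$ such that
\begin{equation}\label{key}
1\leq C_*\left[\frac1{\lambda L}+\frac1{Lt^\gamma}+\Big(\frac{Lt^\gamma}m\Big)^{2/\gamma}+m\,t^{2-\frac Np}\right]\qquad\forall t\in(0,1],\ \forall m\geq2.
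\end{equation}
Fix first $m\geq2$ and then $t_0\in(0,1]$, independently of $u$ and $\lambda$, so that
\[C_*\big(m^{-1/2}+m^{-1/\gamma}\big)\leq\frac14,\qquad C_*m\,t_0^{2-\frac Np}\leq\frac14.\]
If $Lt_0^\gamma\geq\sqrt m$, there is $t\in(0,t_0]$ with $Lt^\gamma=\sqrt m$, and \eqref{key} gives $\lambda L\leq2C_*$. Otherwise, $\lambda L\leq\lambda_1\sqrt m\,t_0^{-\gamma}$. In both cases $\lambda L\leq C$, as claimed.
\end{proof}

\subsection{Proof of the main result and a consequence}

Let
\[E=[0,\infty)\times C(\overline\Omega),\qquad\Sigma=\{(\lambda,u)\in E:u\text{ is a solution to }\eqref{problem}\}.\]
Open sets and boundaries are understood relative to $E$. Proposition \ref{continuation} below shows that $\Sigma$ meets the boundary of every bounded open neighborhood of $(0,u_0)$. We apply it to two such neighborhoods. We write $D_a=\{u\in C(\overline\Omega):\|u\|_\infty<a\}$.

\begin{proof}[Proof of Theorem \ref{main}]
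Fix $a>\|u_0\|_\infty$. There is $\bar\lambda\in(0,\lambda_1)$, depending on $a$, such that
\begin{equation}\label{gap}
\|u\|_\infty\neq a\quad\text{for all }(\nu,u)\in\Sigma\text{ with }\nu\leq\bar\lambda.
\end{equation}
Otherwise Remark \ref{limit} would produce a solution to $(P_0)$ of norm $a$, contrary to Lemma \ref{comparison}. Let $\lambda\in(0,\bar\lambda]$. By Theorem \ref{estimate}, there is $b>a$ such that
\begin{equation}\label{top}
\|u\|_\infty<b\quad\text{for all }(\nu,u)\in\Sigma\text{ with }\nu\geq\lambda.
\end{equation}
Consider the following bounded open neighborhoods of $(0,u_0)$:
\[U_1=[0,\lambda)\times D_a,\qquad U_2=\big([0,\lambda_1)\times D_a\big)\cup\big((\lambda,\lambda_1)\times D_b\big).\]
Proposition \ref{continuation} provides $(\nu_i,u_i)\in\Sigma\cap\partial U_i$ for $i=1,2$.

We have $\nu_1\leq\lambda$ and $\|u_1\|_\infty\leq a$. By \eqref{gap}, $\|u_1\|_\infty<a$. Since $(\nu_1,u_1)\notin U_1$, it follows that $\nu_1=\lambda$.

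Next, $\nu_2<\lambda_1$ by Remark \ref{eigen}. If $\nu_2<\lambda$, then $\|u_2\|_\infty=a$, which contradicts \eqref{gap}. If $\nu_2>\lambda$, then $\|u_2\|_\infty=b$, which contradicts \eqref{top}. Hence $\nu_2=\lambda$, and $\|u_2\|_\infty\geq a$ because $(\nu_2,u_2)\notin U_2$. Thus $u_1$ and $u_2$ are different solutions to \eqref{problem}.

We have shown that, for every $a>\|u_0\|_\infty$, problem \eqref{problem} has a solution of norm at least $a$ for all small $\lambda>0$. So zero is a bifurcation point from infinity. There is no other, since the solutions are uniformly bounded for $\lambda\leq0$ by Lemma \ref{comparison}, and for $\lambda\geq\lambda_0$, whatever $\lambda_0>0$, by Theorem \ref{estimate}.
\end{proof}

\begin{remark}
The unbounded branch found in \cite{LM} can be recovered as well. Closed bounded subsets of $\Sigma$ are compact by Remark \ref{limit}. If the connected component of $(0,u_0)$ in $\Sigma$ were bounded, the usual separation argument (see \cite[Section 1]{Rabinowitz}) would enclose it in a bounded open set whose boundary does not meet $\Sigma$. Proposition \ref{continuation} rules this out. So the component is unbounded, and by Theorem \ref{estimate} it can only go to infinity as $\lambda\to0^+$.
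\end{remark}

\section{Appendix: A continuation result}\label{sec:appendix}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map from a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact. The proof below relies only on this and on Section \ref{sec:comparison}.

\begin{proposition}\label{continuation}
Let $u_0$ be a solution to $(P_0)$, and let $U$ be a bounded open subset of $E$ containing $(0,u_0)$. Then $\Sigma\cap\partial U\neq\emptyset$.
\end{proposition}

\begin{proof}
Fix $R$ such that $\|u\|_\infty\leq R$ for all $(\lambda,u)\in\overline U$. The function $d=\dist(\cdot,E\setminus U)-\dist(\cdot,U)$ is continuous on $E$, positive in $U$, zero on $\partial U$ and negative elsewhere. Let $\pi$ be the nearest point projection of $\re$ onto $[0,\lambda_1]$. For $n\geq1$ and $(\lambda,u)\in[0,\lambda_1]\times C^1(\overline\Omega)$, define
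\begin{align*}
g_n(u)&=\min\Big\{n,\ \mu\frac{|\nabla u|^q}{(|u|+1/n)^\alpha}+f\Big\},
\\
\Phi_n(\lambda,u)&=\Big(\pi\big(\lambda+d(\lambda,u)\big),\ (-\Delta)^{-1}\big[\lambda\min\{|u|,R\}+g_n(u)\big]\Big).
\end{align*}
The term in square brackets depends continuously on $(\lambda,u)$ in the norm of $L^\infty(\Omega)$, and it lies between $f_1$ and $\lambda_1R+n$. Moreover, $(-\Delta)^{-1}:L^\infty(\Omega)\to C^1(\overline\Omega)$ is compact. Hence $\Phi_n$ has a fixed point $(\nu_n,u_n)\in[0,\lambda_1]\times C^1(\overline\Omega)$. The strong maximum principle gives $u_n>0$ in $\Omega$, and $u_n\in\SL$ for some $\Lambda$ that depends only on the data and on an upper bound for $\|u_n\|_\infty$.

Since $\nu_n=\pi(\nu_n+d(\nu_n,u_n))$, there are three possibilities.
\begin{itemize}
\item If $d(\nu_n,u_n)>0$, then $\nu_n=\lambda_1$ and $u_n\leq R$. Thus $-\Delta u_n\geq\lambda_1u_n+f_1$, which is impossible by Remark \ref{eigen}.
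\item If $d(\nu_n,u_n)<0$, then $\nu_n=0$, and Lemma \ref{comparison} gives $u_n\leq u_0\leq R$.
\item If $d(\nu_n,u_n)=0$, then $(\nu_n,u_n)\in\partial U$, and again $u_n\leq R$.
\end{itemize}
Consequently, $(\nu_n,u_n)\notin U$, all the $u_n$ belong to one set $\SL$, and
\[-\Delta u_n=\nu_nu_n+g_n(u_n).\]
Along a subsequence, $\nu_n\to\nu$ and $u_n\to u$ as in Lemma \ref{compactness}. By Remark \ref{limit}, $g_n(u_n)\to\mu|\nabla u|^q/u^\alpha+f$ in $L^1_\loc(\Omega)$. Therefore $(\nu,u)\in\Sigma\setminus U$.

By Lemma \ref{comparison}, the only point of $\Sigma$ with first coordinate zero is $(0,u_0)$, which lies in $U$. So $\nu>0$. Then the third possibility holds for all large $n$ in the subsequence, and $(\nu,u)\in\partial U$.
\end{proof}

\end{document}
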